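\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Bregman Proximal Point for the Obstacle Problem by Reflection]{Convergence of Bregman Proximal Point \\ for the Obstacle Problem by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keith, Qin, and Reyes Rivas recently proved that the Bregman proximal point
method for the obstacle problem, started above the solution, converges linearly
for the Shannon and Spence entropies when the free boundary is regular. We give
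a short proof of this theorem. The error at a point of the inactive set is
compared with the error at its mirror image in the active set, and the
difference is handled by the one-dimensional Hardy inequality. No trace
inequality, tubular coordinates, Schauder theory, or uniform bound on the
iterates is needed. As a result, a $C^1$ free boundary suffices, and the
contraction factor does not depend on the initial iterate. We also give short
proofs of their well-posedness theorem, their sublinear rates, and the sharpness
of those rates.
\end{abstract}

\maketitle

\section{Introduction}

The obstacle problem asks for the function $u^*$ of least energy among those
lying above a given obstacle $\phi$ \cite{KS}. The Bregman proximal point method
trades this constraint for a sequence of semilinear equations. For the Dirichlet
energy and the Shannon entropy, they read
\[
  -\alpha_k\Delta u^k+\log(u^k-\phi)=\alpha_k f+\log(u^{k-1}-\phi).
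\]
Their discretization is the proximal Galerkin method of Keith and Surowiec
\cite{KeSu}, who obtained the $H^1$-rate $\mathcal O(k^{-1/2})$ from the argument
of Chen and Teboulle \cite{CT} and conjectured a better rate under strict
complementarity. Keith, Qin, and Reyes Rivas \cite{KQR} then proved
well-posedness for general entropies, improved sublinear rates, and, as their
strongest result, linear convergence when the free boundary $\Gamma$ is regular.
We know of no other proof of these rates.

The difficulty in the linear rate lies in one estimate. Write $w^*=u^*-\phi$ and
$e=u^k-u^*\geq0$, and let $\Omega_0$ be the active set. As shown in \cite{KQR},
the Bregman error is at most the left side, and the energy gap is at least the
right side, up to constants, of
\begin{equation}\label{eq:key}
  \int_\Omega\frac{e^2}{w^*+e}\diff x
  \leq C\left(\int_{\Omega_0}e\diff x+\int_\Omega|\nabla e|^2\diff x\right).
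\end{equation}
At distance $s$ from $\Gamma$ on the inactive side, $w^*$ behaves like $s^2$.
This suggests Hardy's inequality, but $e$ does not vanish on $\Gamma$. The proof
in \cite{KQR} subtracts the trace of $e$ in tubular coordinates. A weighted
estimate then leaves the term $\int_\Gamma e^{3/2}$, which is removed by a trace
interpolation inequality and a uniform $H^1$-bound on the iterates.

We subtract the \emph{mirror value} of $e$ instead. Let $e_+$ and $e_-$ be its
values at two points placed symmetrically about $\Gamma$, the second of them in
$\Omega_0$. Either $e_+\leq2e_-$ or $e_+\leq2(e_+-e_-)$, and so
\[
  \min\left\{e_+,\frac{e_+^2}{s^2}\right\}
  \leq 2e_-+4\,\frac{(e_+-e_-)^2}{s^2}.
\]
The first term on the right integrates to the first term on the right of
\eqref{eq:key}. The second is controlled by Hardy's inequality, since $e_+-e_-$
vanishes on $\Gamma$. No integral over $\Gamma$ appears.

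This reflection is the first of three simplifications. The second is that the
geometry it requires follows from one blow-up argument, using only interior
estimates. This replaces the boundary Schauder theory and the free-boundary
regularity results used in \cite[Proposition~3]{KQR}. The third is that the
remaining theorems of \cite{KQR} also have short proofs: well-posedness by a
single truncation, the sublinear rates by doubling the index, and their
sharpness by an explicit subsolution.

We keep the framework of \cite{KQR}, namely the invariance of the order
$u^k\geq u^*$, the reduction to \eqref{eq:key}, and the examples for sharpness.
The descent estimate goes back to \cite{CT}. Truncation is Stampacchia's method
and was applied to this iteration in \cite{KeSu,KQR}. Blow-ups are the standard
tool for free boundaries \cite{Caf,FGS}, reflection is the classical way to
extend Sobolev functions, and doubling arguments are familiar from restart
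schemes \cite{RA}. No result of \cite{KQR} is used in our proofs.

Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:main} states the
results. Section~\ref{sec:wp} treats the subproblems, Section~\ref{sec:rates}
proves the rates, and Section~\ref{sec:conclusion} concludes. Sharpness is proved
in Appendix~\ref{app:sharp}.

\section{Algorithm and Problem Setting}\label{sec:setting}

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain, $(\cdot,\cdot)$ is
the $L^2(\Omega)$ inner product, and inequalities between Sobolev functions hold
almost everywhere. The matrix field $A=(a_{ij})\in C^1(\overline\Omega)$ is
symmetric with eigenvalues in $[\Lambda^{-1},\Lambda]$, and
$a(u,v)=(A\nabla u,\nabla v)$. As in \cite{KQR}, the data
$f\in L^\infty(\Omega)$, $g\in H^{1/2}(\partial\Omega)$, and
$\phi\in H^1(\Omega)$ satisfy
\[
  q_\phi\coloneqq-\nabla\cdot(A\nabla\phi)\in L^\infty(\Omega),
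  \qquad
  0<\delta_0\leq g-\phi\leq\delta_1<\infty\quad\text{on }\partial\Omega.
\]

\subsection{Obstacle problems}

Let $H^1_g(\Omega)$ consist of the $H^1$ functions with trace $g$. The solution
$u^*$ is the unique minimizer of $E(u)=\frac12a(u,u)-(f,u)$ over
$K=\{u\in H^1_g(\Omega)\mid u\geq\phi\}$. It satisfies
\begin{equation}\label{eq:vi}
  a(u^*,v-u^*)\geq(f,v-u^*)\qquad\forall v\in K.
\end{equation}
We put $w^*=u^*-\phi$. When $w^*$ is continuous, the active set, the inactive
set, and the free boundary are
\[
  \Omega_0=\{w^*=0\},\qquad\Omega_+=\{w^*>0\},\qquad
  \Gamma=\partial\Omega_0\cap\Omega.
\]

\subsection{Legendre functions and Bregman divergence}

Let $r$ be a Legendre function with domain $[0,\infty)$. That is, $r$ is
continuous on $[0,\infty)$, its derivative is continuous and strictly increasing
on $(0,\infty)$, and $r'(0^+)=-\infty$. For $s\geq0$ and $t>0$, set
\[
  D_r(s,t)=r(s)-r(t)-r'(t)(s-t)\geq0.
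\]
We abbreviate $R'(u)=r'(u-\phi)$ and $D_R(u,v)=D_r(u-\phi,v-\phi)$. If
$r\in C^2(0,\infty)$, then
\begin{equation}\label{eq:taylor}
  D_r(s,t)=\int_s^t(\eta-s)\,r''(\eta)\diff\eta.
\end{equation}
Following \cite{KQR}, we say that $r$ has \emph{one-sided growth exponent}
$\theta\in(0,1]$ on $[0,M]$ if
\begin{equation}\label{eq:growth}
  D_r(s,t)\leq C_M(t-s)^\theta\qquad\text{for }0\leq s<t\leq M.
\end{equation}
Each entropy in Table~\ref{tab:models} satisfies
$r''(\eta)\leq C\eta^{\theta-2}\leq C(\eta-s)^{\theta-2}$ for $s<\eta\leq M$, so
\eqref{eq:growth} follows from \eqref{eq:taylor}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Entropy & $r''(t)$ & $\theta$\\
\midrule
Shannon & $1/t$ & $1$\\
Spence & $1+1/(\exp t-1)$ & $1$\\
Tsallis, $1<q<2$ & $t^{-q}$ & $2-q$\\
Kaniadakis, $0<\kappa<1$ & $(t^{\kappa-1}+t^{-\kappa-1})/2$ & $1-\kappa$\\
\bottomrule
\end{tabular}
\medskip
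\caption{The model entropies of \cite{KQR} and their growth exponents.}
\label{tab:models}
\end{table}

\subsection{Bregman proximal point iteration}

Let $K^\circ=\{u\in K\cap L^\infty(\Omega)\mid\essinf(u-\phi)>0\}$. Given
$u^0\in K^\circ$ and step sizes $\alpha_k>0$, the iterate $u^k$ minimizes
\[
  J_k(u)=\alpha_kE(u)+\int_\Omega D_R(u,u^{k-1})\diff x
\]
over $K$. The associated Euler--Lagrange equation is
\begin{equation}\label{eq:el}
  \alpha_ka(u^k,v)+(R'(u^k),v)=\alpha_k(f,v)+(R'(u^{k-1}),v)
  \qquad\forall v\in H^1_0(\Omega).
\end{equation}

\subsection{Standard estimates}

Besides elementary facts about Sobolev and harmonic functions, we use three
textbook results.
\begin{itemize}
\item[(S1)] \emph{Maximum principle} \cite[Theorem~8.16]{GT}. If
$v\in H^1(\Omega)$, $N\geq0$, and $a(v,\varphi)\leq(N,\varphi)$ for all
$0\leq\varphi\in H^1_0(\Omega)$, then
$v\leq\esssup_{\partial\Omega}v_++C_0N$, where $C_0=C_0(\Omega,\Lambda)$.
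\item[(S2)] \emph{Interior Harnack and H\"older estimates}
\cite[Theorems~8.17, 8.18, 8.24]{GT}. Let $v\geq0$ be a weak solution of
$\nabla\cdot(\tilde A\nabla v)=h\in L^\infty$ in $\{|x|<8\ell\}$, where
$\tilde A$ has the same ellipticity bounds as $A$. Then
$\|v\|_{C^{0,\beta}(\{|x|\leq\ell\})}\leq C(v(0)+\|h\|_\infty)$, with $\beta>0$
and $C$ depending only on $d$, $\Lambda$, and $\ell$.
\item[(S3)] \emph{Hardy's inequality} \cite[Theorem~327]{HLP}. If
$v\in H^1(0,\rho)$ and $v(0)=0$, then
$\int_0^\rho v^2s^{-2}\diff s\leq4\int_0^\rho|v'|^2\diff s$.
\end{itemize}

\section{Main Results}\label{sec:main}

Theorems~\ref{thm:wp}, \ref{thm:sub}, and~\ref{thm:lin} below contain
Theorems~1, 3, and~4 of \cite{KQR}, respectively.

\subsection{Well-posedness and a priori estimates}

\begin{theorem}[Well-posedness]\label{thm:wp}
For every $u^{k-1}\in K^\circ$ and $\alpha_k>0$, equation \eqref{eq:el} has
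exactly one solution $u^k\in K^\circ$. It is the unique minimizer of $J_k$
over~$K$.
\end{theorem}

The condition on $r$ at infinity imposed in \cite{KQR} is not needed. As in that
paper, the convergence theory is stated for $f=0$ and $g=0$, which we assume
everywhere except in Theorem~\ref{thm:wp} and its proof. We write
\[
  e^k=u^k-u^*,\qquad G_k=E(u^k)-E(u^*),\qquad
  B_k=\int_\Omega D_R(u^*,u^k)\diff x.
\]

\begin{lemma}[A priori properties]\label{lem:apriori}
If $u^0\geq u^*$, then for every $k\geq1$,
\begin{gather}
  u^*\leq u^k\leq\esssup u^0,\label{eq:order}\\
  G_k\leq G_{k-1},\qquad\alpha_kG_k\leq B_{k-1}-B_k.\label{eq:descent}
\end{gather}
\end{lemma}

\subsection{Convergence rates}

\begin{theorem}[Sublinear convergence]\label{thm:sub}
Let $u^0\geq u^*$ and $\alpha_k=\alpha$, and let \eqref{eq:growth} hold with
$M=\esssup u^0-\essinf\phi$. Then $G_k\geq\sigma B_k^{2/\theta}$ for some
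$\sigma>0$ and all $k\geq0$, and
\[
  B_k=\mathcal O\bigl(k^{-\theta/(2-\theta)}\bigr),\qquad
  G_k=\mathcal O\bigl(k^{-2/(2-\theta)}\bigr),\qquad
  \|e^k\|_{H^1(\Omega)}=\mathcal O\bigl(k^{-1/(2-\theta)}\bigr).
\]
\end{theorem}

The linear rate requires information about the free boundary.

\begin{definition}[Regular point]\label{def:regular}
A point $y\in\Gamma$ is \emph{regular} if there are radii $t_n\downarrow0$ and a
unit vector $\nu$ such that, locally uniformly in $x\in\R^d$,
\[
  \frac{w^*(y+t_nx)}{t_n^2}\to\frac{q_\phi(y)}{2A(y)\nu\cdot\nu}\,(x\cdot\nu)_+^2.
\]
\end{definition}

\begin{assumption}\label{ass}
The obstacle satisfies $\phi\in C^2(\overline\Omega)$ and $q_\phi\geq c_\phi>0$.
The multiplier $\lambda^*=-\nabla\cdot(A\nabla u^*)$ belongs to
$L^\infty(\Omega)$. The free boundary is an embedded $C^1$ hypersurface, and all
of its points are regular.
\end{assumption}

Here $w^*$ is continuous by (S2), because
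$\nabla\cdot(A\nabla w^*)=q_\phi-\lambda^*$ is bounded. All of these conditions
are among the hypotheses of \cite[Section~3.2.3]{KQR}, where $\Gamma$ is required
to be of class $C^{2,\beta}$.

\begin{proposition}[Weighted inequality]\label{prop:key}
Under Assumption~\ref{ass}, there is $C=C(\Omega,A,\phi)$ such that
\eqref{eq:key} holds for every nonnegative $e\in H^1_0(\Omega)$, with the
convention $0/0=0$.
\end{proposition}

\begin{theorem}[Linear convergence]\label{thm:lin}
Let Assumption~\ref{ass} hold and let $u^0\geq u^*$. Suppose that
$r\in C^2(0,\infty)$ and $r''(t)\leq1+1/t$, as is true of the Shannon and Spence
entropies. Then there is $\sigma=\sigma(\Omega,A,\phi)>0$ such that, for all
$k\geq0$,
\[
  G_k\geq\sigma B_k,\qquad B_k\leq B_0\prod_{j=1}^k(1+\alpha_j\sigma)^{-1}.
\]
In particular, if $\alpha_k=\alpha$ and $\varrho=(1+\alpha\sigma)^{-1}$, then
\[
  B_k\leq\varrho^kB_0,\qquad G_k=\mathcal O(\varrho^k),\qquad
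  \|e^k\|_{H^1(\Omega)}=\mathcal O(\varrho^{k/2}).
\]
\end{theorem}

\begin{remark}[Smoothness of the free boundary]
For the data considered in \cite{KQR}, $A$ is Lipschitz and $q_\phi$ is positive
and H\"older continuous. In that case $\Gamma$ is automatically a $C^1$
hypersurface near each regular point \cite[Theorem~1.1]{FGS}. The $C^{2,\beta}$
hypothesis on $\Gamma$ in \cite{KQR} can therefore be deleted. Our proofs do not
use this remark.
\end{remark}

\section{Proofs of well-posedness and a priori estimates}\label{sec:wp}

\subsection{Proof of Theorem~\ref{thm:wp}}

\noindent\textit{Step 1: Existence.}
Since $u^{k-1}$ is bounded, so are $g$ and the trace of $\phi$. Applying (S1) to
$\pm\phi$ shows that $\phi$ is bounded. In terms of $w=u^k-\phi$, equation
\eqref{eq:el} becomes
\begin{equation}\label{eq:shifted}
  \alpha_ka(w,v)+(r'(w),v)=(h,v)\qquad\forall v\in H^1_0(\Omega),
\end{equation}
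where $h=\alpha_k(f-q_\phi)+R'(u^{k-1})$ is bounded. Choose
$m_0\in(0,\delta_0]$ with $r'(m_0)\leq-\|h\|_\infty$, and put
\[
  N=\frac{\|h\|_\infty-r'(m_0)}{\alpha_k},\qquad m_1=\delta_1+C_0N,\qquad
  \tau(t)=r'\bigl(\min\{\max\{t,m_0\},m_1\}\bigr).
\]
The function $\tau$ is bounded, continuous, and nondecreasing. Hence the convex,
coercive functional
$\frac{\alpha_k}2a(w,w)+\int_\Omega\bigl(\int_0^w\tau(t)\diff t-hw\bigr)\diff x$
has a minimizer $w$ on $H^1_g(\Omega)-\phi$, which solves \eqref{eq:shifted} with
$\tau$ in place of $r'$. The test function $v=(m_0-w)_+\in H^1_0(\Omega)$ gives
\[
  -\alpha_ka(v,v)=(h-r'(m_0),v)\geq0,
\]
so $w\geq m_0$. Since $h-\tau(w)\leq\alpha_kN$, (S1) gives $w\leq m_1$. Thus
$\tau(w)=r'(w)$, and $u^k=w+\phi\in K^\circ$ solves \eqref{eq:el}.

\medskip\noindent\textit{Step 2: Minimality and uniqueness.}
Let $u^k\in K^\circ$ be any solution of \eqref{eq:el}, and let $v\in K$. By the
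definition of $D_R$,
\[
  D_R(v,u^{k-1})=D_R(u^k,u^{k-1})+D_R(v,u^k)
  +\bigl(R'(u^k)-R'(u^{k-1})\bigr)(v-u^k).
\]
Integrate this and expand $E$ about $u^k$. The terms linear in $v-u^k$ cancel by
\eqref{eq:el}, leaving
\begin{equation}\label{eq:identity}
  J_k(v)=J_k(u^k)+\frac{\alpha_k}2a(v-u^k,v-u^k)+\int_\Omega D_R(v,u^k)\diff x.
\end{equation}
So $u^k$ is the unique minimizer of $J_k$, and in particular the only
solution.\qed

\subsection{Proof of Lemma~\ref{lem:apriori}}

Put $N=\esssup u^0$, which is nonnegative because $u^0\in H^1_0(\Omega)$. Suppose
inductively that $u^*\leq u^{k-1}\leq N$, and recall that
$\alpha_ka(u^k,v)=(R'(u^{k-1})-R'(u^k),v)$ for $v\in H^1_0(\Omega)$.

Take $v=(u^*-u^k)_+$. Where $v>0$ we have $u^k<u^{k-1}$, so $a(u^k,v)\geq0$. Also
$a(u^*,v)\leq0$ by \eqref{eq:vi}, since $u^*-v=\min\{u^*,u^k\}\in K$. Hence
$a(v,v)=a(u^*-u^k,v)\leq0$ and $v=0$. Next take $v=(u^k-N)_+$. Where $v>0$ we
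have $u^k>u^{k-1}$, so $a(v,v)=a(u^k,v)\leq0$ and $v=0$. This proves
\eqref{eq:order}, and shows that each $B_k$ is finite.

Finally, $J_k(u^k)\geq\alpha_kE(u^k)$, so the choices $v=u^{k-1}$ and $v=u^*$ in
\eqref{eq:identity} give the two inequalities in \eqref{eq:descent}.\qed

\section{Proof of convergence rates}\label{sec:rates}

We write $C$ for constants independent of $k$. Expanding the energy and using
\eqref{eq:vi} and Poincar\'e's inequality, we have
\begin{equation}\label{eq:gap}
  G_k=\tfrac12a(e^k,e^k)+a(u^*,e^k),\qquad
  \|e^k\|_{H^1(\Omega)}^2\leq CG_k.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sub}}

By \eqref{eq:order}, \eqref{eq:growth}, H\"older's inequality, and
\eqref{eq:gap},
\[
  B_k\leq C_M\int_\Omega(e^k)^\theta\diff x\leq CG_k^{\theta/2},
\]
which is the first claim. Summing \eqref{eq:descent} over the steps
$k+1,\dots,2k$ gives
\[
  \alpha k\,G_{2k}\leq B_k\leq CG_k^{\theta/2}.
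\]
Let $p=2/(2-\theta)$ and $x_k=k^pG_k$. Since $p-1=p\theta/2$, the last display
says that $x_{2k}\leq C_1x_k^{\theta/2}$ for a constant $C_1$. By induction,
$x_{2^j}\leq\max\{x_1,C_1^p\}$ for all $j$. As $G_k$ is nonincreasing,
$G_k=\mathcal O(k^{-p})$. The other two rates follow from
$B_k\leq CG_k^{\theta/2}$ and \eqref{eq:gap}.\qed

\subsection{Local structure of the free boundary}

Let Assumption~\ref{ass} hold. On the open set $\Omega_+$ we have $\lambda^*=0$,
by \eqref{eq:vi} with $v=u^*\pm\varphi$ for small
$\varphi\in C_c^\infty(\Omega_+)$. In the interior of $\Omega_0$ we have
$u^*=\phi$. Since $\Gamma$ is a null set, it follows that
\begin{equation}\label{eq:pde}
  \lambda^*=q_\phi\one_{\Omega_0},\qquad
  \nabla\cdot(A\nabla w^*)=q_\phi\one_{\Omega_+}.
\end{equation}

Fix $y\in\Gamma$ and choose orthonormal coordinates centered at $y$ in which
$\Gamma$ is locally the graph of a $C^1$ function $\gamma$ with $\gamma(0)=0$ and
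$\nabla\gamma(0)=0$. For $z\in\R^{d-1}$ and small $\rho>0$, set
\[
  X(z,s)=(z,\gamma(z)+s),\qquad Q=\{X(z,s)\mid|z|<\rho,\ |s|<\rho\}\subset\Omega.
\]
The map $X$ preserves Lebesgue measure, and $\Gamma\cap Q$ is the set $s=0$. Let
$Q^\pm$ be the parts of $Q$ where $\pm s>0$.

\begin{lemma}\label{lem:local}
For a suitable orientation of the last axis and suitable $\rho,c>0$, we have
$Q^-\subset\Omega_0$ and $w^*(X(z,s))\geq cs^2$ on $Q^+$.
\end{lemma}

\begin{proof}
Each of $Q^\pm$ is connected and misses $\Gamma$, so $\one_{\Omega_+}$ equals a
constant $\epsilon_\pm\in\{0,1\}$ on it. Given any $z_n\to0$ and
$s_n\downarrow0$, put
\[
  y_n=X(z_n,0),\qquad w_n(x)=s_n^{-2}w^*(y_n+s_nx).
\]
Then $w_n\geq0$ and $w_n(0)=0$. By \eqref{eq:pde} and (S2), a subsequence
converges locally uniformly on $\R^d$ to a function $W$. If $\pm x_d>0$, then
$y_n+s_nx\in Q^\pm$ for large $n$, because $\gamma$ is $C^1$ and
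$\nabla\gamma(0)=0$. Also $A(y_n+s_n\,\cdot)\to A(0)$ in $C^1_{\rm loc}$. We may
therefore pass to the limit in \eqref{eq:pde}, in the sense of distributions:
\begin{equation}\label{eq:limit}
  \nabla\cdot(A(0)\nabla W)
  =q_\phi(0)\bigl(\epsilon_+\one_{\{x_d>0\}}+\epsilon_-\one_{\{x_d<0\}}\bigr).
\end{equation}

First take $z_n=0$ and the radii $s_n=t_n$ of Definition~\ref{def:regular}. The
left side of \eqref{eq:limit} is then $q_\phi(0)\one_{\{x\cdot\nu>0\}}$, so
$\epsilon_+\neq\epsilon_-$. Orient the axis so that $\epsilon_+=1$ and
$\epsilon_-=0$. Then $Q^-\subset\Omega_0$.

Now let $c=q_\phi(0)/(4a_{dd}(0))$. If the lower bound failed for every $\rho$,
we could choose $z_n\to0$ and $s_n\downarrow0$ with $w_n(0,\dots,0,1)<c$. By
\eqref{eq:limit}, the function $W-2c(x_d)_+^2$ is harmonic in $\R^d$ after a
linear change of variables. It vanishes for $x_d<0$, hence everywhere by
analyticity. Thus $W(0,\dots,0,1)=2c$, a contradiction.
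\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\noindent\textit{Step 1: Reflection near the free boundary.}
Let $Q$ be as in Lemma~\ref{lem:local}, and put $e_\pm=e(X(z,\pm s))$ for
$0<s<\rho$. At each point, either $e_+\leq2e_-$ or $e_+\leq2(e_+-e_-)$. Hence
\[
  \frac{e_+^2}{cs^2+e_+}\leq2e_-+\frac4c\,\frac{(e_+-e_-)^2}{s^2}.
\]
For almost every $z$, the function $s\mapsto e(X(z,s))$ lies in
$H^1(-\rho,\rho)$. So $e_+-e_-$ lies in $H^1(0,\rho)$ and vanishes at $s=0$, and
(S3) gives
\[
  \int_0^\rho\frac{(e_+-e_-)^2}{s^2}\diff s
  \leq8\int_{-\rho}^\rho|\partial_de(X(z,s))|^2\diff s.
\]
Integrating in $z$, we obtain
\begin{equation}\label{eq:local}
  \int_{Q^+}\frac{e^2}{w^*+e}\diff x
  \leq2\int_{\Omega_0}e\diff x+\frac{32}c\int_\Omega|\nabla e|^2\diff x.
\end{equation}

\medskip\noindent\textit{Step 2: The rest of the domain.}
The function $(u^*)_+\in K$ has no more energy than $u^*$, so $u^*\geq0$. Since
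$\phi\leq-\delta_0$ on $\partial\Omega$, the set $S=\{\phi\geq-\delta_0/2\}$ is a
compact subset of $\Omega$, and $w^*>\delta_0/2$ outside $S$. In particular,
$\Gamma$ is compact. Cover it by finitely many of the open sets $Q$, with union
$U$. The compact set $(S\cap\overline{\Omega_+})\setminus U$ misses $\Omega_0$, so
$w^*\geq m$ on $\Omega_+\setminus U$ for some $m>0$.

The integrand on the left of \eqref{eq:key} equals $e$ on $\Omega_0$ and is at
most $e^2/m$ on $\Omega_+\setminus U$. The remaining set $\Omega_+\cap U$ is the
union of finitely many sets $Q^+$. Poincar\'e's inequality and \eqref{eq:local}
now give \eqref{eq:key}.\qed

\subsection{Proof of Theorem~\ref{thm:lin}}

Let $e=e^k$, which is nonnegative by \eqref{eq:order}. For $0\leq s<\eta\leq t$,
\[
  (\eta-s)\,r''(\eta)\leq(\eta-s)+\frac{\eta-s}{\eta}\leq(t-s)+\frac{t-s}t,
\]
so \eqref{eq:taylor} gives $D_R(u^*,u^k)\leq e^2+e^2/(w^*+e)$. By
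Proposition~\ref{prop:key} and Poincar\'e's inequality,
\[
  B_k\leq C\left(\int_{\Omega_0}e\diff x+\int_\Omega|\nabla e|^2\diff x\right),
  \qquad C=C(\Omega,A,\phi).
\]
On the other hand, \eqref{eq:gap} and \eqref{eq:pde} give
\[
  G_k\geq c_\phi\int_{\Omega_0}e\diff x
  +\frac1{2\Lambda}\int_\Omega|\nabla e|^2\diff x.
\]
Hence $G_k\geq\sigma B_k$ with $\sigma=\min\{c_\phi,(2\Lambda)^{-1}\}/C$. Now
\eqref{eq:descent} yields $(1+\alpha_k\sigma)B_k\leq B_{k-1}$ and
$G_k\leq B_{k-1}/\alpha_k$. Together with \eqref{eq:gap}, these prove all the
stated rates.\qed

\section{Conclusion}\label{sec:conclusion}

Linear convergence rests on two facts: the active set occupies one side of
$\Gamma$, and $w^*$ grows at least quadratically on the other. Reflection turns
these facts into \eqref{eq:key} for all nonnegative $e\in H^1_0(\Omega)$, not only
for the errors of the iteration. The hypothesis $u^0\geq u^*$ and the exclusion
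of singular free-boundary points are still needed in our argument, as they are
in \cite{KQR}.

\appendix

\section{Sharpness}\label{app:sharp}

We use the examples of \cite[Appendix~B]{KQR}. Let $\Omega$ be smooth, $A=I$, and
$\alpha_k=\alpha$. Let $r''(t)=t^{-q}$ with $1\leq q<2$, which covers the Shannon
and Tsallis entropies. For $\mu>0$, let
$\psi\in H^1_0(\Omega)\cap L^\infty(\Omega)$ be the positive weak solution of
$-\Delta\psi=\mu\psi^{1-q}$; see \cite{CRT,LM} for its existence when $q>1$. For
$0<\delta\leq1$, take $\phi=-\delta$, so that $u^*=0$. Denote by $u^k_\delta$ and
$B_{k,\delta}$ the iterates and Bregman errors obtained from $u^0=c_0\psi$, where
$c_0>0$.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $c_k=(c_0^{-q}+q\alpha\mu k)^{-1/q}$. For every $k\geq0$,
\[
  \sup_{0<\delta\leq1}\|u^k_\delta\|_{H^1(\Omega)}\geq c_k\|\psi\|_{H^1(\Omega)},
  \qquad
  \sup_{0<\delta\leq1}B_{k,\delta}
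  \geq\frac{c_k^{2-q}}{2-q}\int_\Omega\psi^{2-q}\diff x.
\]
\end{theorem}

Since $\theta=2-q$, these bounds match the rates of Theorem~\ref{thm:sub}.
Letting $k\to\infty$ gives the two sharpness theorems of \cite{KQR}, with the same
constants.

\begin{proof}
The functions $y^k=c_k\psi$ are subsolutions of the iteration, because
\[
  r'(y^{k-1})-r'(y^k)=\psi^{1-q}\int_{c_k}^{c_{k-1}}\frac{\mathrm dt}{t^q}
  \geq c_k\psi^{1-q}\int_{c_k}^{c_{k-1}}\frac{\mathrm dt}{t^{q+1}}
  =-\alpha\Delta y^k.
\]
Put $w^k=u^k_\delta+\delta$, so that $w^k\geq\delta$ by \eqref{eq:order}. We claim
that $w^k\geq y^k$, which is clear for $k=0$. Assume it for $k-1$, and let
$v=(y^k-w^k)_+\in H^1_0(\Omega)$. Where $v>0$ we have $y^{k-1}>y^k>\delta$, so all
integrands below are bounded. By \eqref{eq:el},
\[
  \alpha\|\nabla v\|_{L^2(\Omega)}^2
  \leq\bigl(r'(y^{k-1})-r'(w^{k-1}),v\bigr)+\bigl(r'(w^k)-r'(y^k),v\bigr)\leq0.
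\]
This proves the claim. The equation for $\psi$ and formula \eqref{eq:taylor} now
give
\begin{align*}
  \|u^k_\delta\|_{H^1(\Omega)}\|\psi\|_{H^1(\Omega)}
  &\geq(u^k_\delta,\psi)_{H^1(\Omega)}
  \geq\int_\Omega(c_k\psi-\delta)_+\,(\psi+\mu\psi^{1-q})\diff x,\\
  B_{k,\delta}&\geq\int_\Omega\int_0^{c_k\psi}(t-\delta)_+\,t^{-q}\diff t\diff x.
\end{align*}
As $\delta\downarrow0$, the right sides increase to
$c_k\|\psi\|^2_{H^1(\Omega)}$ and
$(2-q)^{-1}\int_\Omega(c_k\psi)^{2-q}\diff x$, respectively.
\end{proof}

\end{document}
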